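\documentclass[amsmath,amssymb,prd,nofootinbib,11pt]{revtex4}
\usepackage{slashed}
\newcommand{\ab}[1]{\langle #1\rangle}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}

\title{The Higgs diphoton mass shift in production with a jet:\\
exact cancellation at order $\alpha_S^2$ and closed form at order $\alpha_S^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Interference with the continuum displaces the Higgs diphoton peak. In
$pp\to j\gamma\gamma$ the displacement is known to be small, partly because the
quark and gluon channels cancel numerically. I show that a simple photon selection
makes the interference of order $\alpha_S^2$ vanish identically, for any Higgs
transverse momentum $p_T$, parton distributions and production amplitude. I then
obtain the complete interference of order $\alpha_S^3$ in closed form, at leading
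power in $M_H^2/p_T^2$. The result includes the top mass in Higgs production and the
corrections to the open quark line, which earlier calculations omit. The remaining
shift is a few MeV at $p_T=400$ GeV and requires no cancellation between channels.
\end{abstract}

\maketitle

\section{Introduction\label{sec:intro}}

The ATLAS and CMS collaborations have recently constrained the Higgs width
$\Gamma_H$ using the interference between $H\to\gamma\gamma$ and the diphoton
continuum \cite{ATLAS,CMS}. CMS obtains $\Gamma_H<92$ MeV. One effect of this
interference is a shift of the mass peak \cite{Martin1}, which is sensitive to the
width \cite{DixonLi}. To measure the shift within the diphoton channel, one needs a
reference sample in which it is small and under theoretical control.

In the notation of Martin \cite{Martin2}, with $h=M_{\gamma\gamma}^2$, the lineshape is
\begin{equation}
\frac{d\sigma}{d\sqrt h}=C(h)+
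\frac{P(h)+(h-M_H^2)\,I(h)}{(h-M_H^2)^2+M_H^2\Gamma_H^2},
\label{eq:line}
\end{equation}
and the shift is proportional to $I/P$ at $h=M_H^2$. For $pp\to j\gamma\gamma$ the
signal $P$ begins at order $\alpha_S^3$. The interference $I$ begins at order
$\alpha_S^2$ in the quark channels \cite{deFlorian} and at order $\alpha_S^3$ in the
gluon channel. Ref.~\cite{Martin2} combined these terms in the heavy-top limit. It
found a shift below about 20 MeV for realistic jet cuts, with quarks and gluons
contributing opposite signs.

Dixon and Li \cite{DixonLi} computed the dominant next-to-leading order corrections
to the inclusive shift. At nonzero $p_T$ they added the closed-quark-loop part of
$Qg\to Q\gamma\gamma$. Later work treated two jets \cite{Coradeschi}, the on-shell
rate \cite{Campbell}, transverse-momentum resummation \cite{Cieri}, and the
soft-virtual approximation at the next order \cite{Bargiela}; see \cite{Review} for
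a review. As refs.~\cite{DixonLi,Bargiela} point out, their order $\alpha_S^3$ term
is incomplete, because corrections with the photons attached to the open quark line
are missing. I know of no calculation that supplies them for the one-jet sample.
The accuracy of that sample as a reference thus rests on a cancellation between
terms of different orders, one of which is only partly known.

In this paper I remove the dependence on that cancellation, in two steps. The first
is exact. If both photons point into the hemisphere of the Higgs transverse
momentum, and the cuts leave one decay azimuth free, then the order $\alpha_S^2$
interference is zero. The second is an expansion in $\lambda=M_H/p_T$. At leading
power the whole order $\alpha_S^3$ interference comes from a finite triangle
integral, and it is given for all channels by eqs.~(\ref{eq:Wgg}), (\ref{eq:WQ}),
(\ref{eq:WQg}) and (\ref{eq:main}).

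Several of the ideas used come from other settings. The exact zero resembles angular
ordering in coherent radiation \cite{AO}, and cuts adapted to the decay angles were
advocated for other reasons in \cite{SalamSlade}. The triangle integral is the
equal-helicity part of a diphoton distribution amplitude \cite{GDA}. It is the
timelike counterpart of the anomaly poles in Compton scattering \cite{TV,BHV}, and
its phase factor is the ``unreal pole'' of one-loop amplitudes \cite{BDK05,CP}. The
tree amplitudes that multiply it are of the kind used for direct meson production
\cite{BGS}.

Section \ref{sec:two} defines the selection and proves the exact zero. Section
\ref{sec:three} derives the order $\alpha_S^3$ term and checks it against known
one-loop amplitudes. Section \ref{sec:num} evaluates the mass shift, and section
\ref{sec:end} summarizes the results and their limits.

\section{Higgs interference in $pp\to j\gamma\gamma$ at order
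$\alpha_S^2$\label{sec:two}}

All momenta and helicities are outgoing, with $\ab{ij}[ji]=s_{ij}$ \cite{MP}. The
partons are $1,2,3$ and the photons are $4,5$, with $p_H=p_4+p_5$. In the quark
channels, 1 and 2 always denote the ends of the quark line and 3 the gluon,
whichever of them are incoming. The five light quarks are massless.

The Higgs couplings are normalized by
${\cal L}=\frac14C_gHG_{\mu\nu}^aG^{a\mu\nu}+\frac{1}{2h}C_\gamma HF_{\mu\nu}F^{\mu\nu}$,
where
\begin{equation}
C_g=\frac{\alpha_S}{3\pi v},\qquad
C_\gamma=-\frac{\alpha hF_\gamma}{4\pi v},\qquad F_\gamma\approx6.5 .
\end{equation}
I neglect the small phase of $F_\gamma$. The resonant amplitude is nonzero only for
equal photon helicities:
\begin{equation}
{\cal M}^H=-\frac{{\cal A}\,C_\gamma Y}{h-M_H^2+iM_H\Gamma_H},\qquad
Y_{++}=\frac{[45]}{\ab{45}}=-\frac{[45]^2}{h},\qquad
Y_{--}=\frac{\ab{45}}{[45]} .
\label{eq:MH}
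\end{equation}
The production amplitude ${\cal A}$ does not depend on the decay angles. I write
${\cal A}_\infty$ for its leading-order value with $m_t\to\infty$ and $h=0$.

Work in the frame, boosted along the beam, where the diphoton has zero rapidity. In
this frame $\vec p_H$ is transverse, with magnitude $p_T$ and direction $\hat e$.
Let $\phi$ be the azimuth of photon 4 about $\hat e$, and define
\begin{equation}
z=\frac{\vec p_{T4}\cdot\hat e}{p_T},\qquad
\bar z=1-z=\frac{\vec p_{T5}\cdot\hat e}{p_T}.
\end{equation}
The decay phase space is uniform in $z$ and $\phi$. The selection is
\begin{equation}
z_0<z<1-z_0\quad(z_0>0),\qquad\mbox{with no cut on $\phi$.}
\label{eq:cut}
\end{equation}
Any cuts on $p_H$ and on the jets may be added. A fraction $(1-2z_0)p_T/m_T$ of the
decays passes, where $m_T^2=h+p_T^2$.

Such a sample fits inside the usual acceptance. Each selected photon has
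$p_T^\gamma>z_0p_T$ and $\sinh|\eta_\gamma-y_H|<\sqrt h/(2z_0p_T)$, and is more than
$\pi/2$ from the recoiling jet in azimuth about the beam. For $z_0p_T>40$ GeV and
$|y_H|<1.2$, the cuts of ref.~\cite{Martin2} on $p_T^\gamma$, $\eta_\gamma$ and
$\Delta R_{j\gamma}$ therefore hold automatically. I impose no cut on
$\Delta R_{\gamma\gamma}$.

By eq.~(\ref{eq:MH}), the interference involves the continuum only through the
azimuthal average
\begin{equation}
\overline{\cal M}=\int_0^{2\pi}\frac{d\phi}{2\pi}\,\frac{{\cal M}^{\rm cont}}{Y}.
\end{equation}
Up to couplings and color, the nonzero tree amplitudes with equal photon helicities
are \cite{MP,Martin2}
\begin{equation}
B_{-+-++}=\frac{\ab{12}\ab{13}^2}{\ab{14}\ab{15}\ab{24}\ab{25}}
=-Y_{++}\frac{\ab{13}^2}{h\ab{12}}\,R,\qquad
R=\frac{\ab{12}^2\ab{45}^2}{\ab{14}\ab{15}\ab{24}\ab{25}},
\label{eq:R}
\end{equation}
and those obtained from it by $1\leftrightarrow2$ and by parity. It suffices to
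average $R$.

The ratio $R$ is unchanged when any spinor is rescaled, so it depends only on the
directions of the particles, and crossing does not affect it. Describe a direction
at polar angle $\theta$ and azimuth $\varphi$ about $\hat e$ by
$\zeta=e^{i\varphi}\tan(\theta/2)$. Then $\ab{ij}$ can be replaced in $R$ by
$\zeta_i-\zeta_j$. A shift of $\phi$ multiplies $\zeta_4$ and $\zeta_5$ by a common
phase $\omega$, giving
\begin{equation}
R(\omega)=\frac{\omega^2(\zeta_1-\zeta_2)^2(\zeta_4-\zeta_5)^2}
{(\zeta_1-\omega\zeta_4)(\zeta_1-\omega\zeta_5)
(\zeta_2-\omega\zeta_4)(\zeta_2-\omega\zeta_5)} .
\end{equation}
The beams are perpendicular to $\hat e$, so they have $|\zeta|=1$. The jet balances
$p_T$, so it has $|\zeta|>1$. Equation (\ref{eq:cut}) gives
$|\zeta_4|,|\zeta_5|<1$. Hence $R(\omega)$ is analytic for $|\omega|\le1$, and its
average over the unit circle is $R(0)=0$. Therefore
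\begin{equation}
\overline{\cal M}^{\,\rm tree}=0
\label{eq:zero}
\end{equation}
in every quark channel, for every helicity, and at every $h$, $z$ and parton
configuration allowed by eq.~(\ref{eq:cut}).

No expansion in $M_H/p_T$ has been made. Since eq.~(\ref{eq:zero}) is a property of
the continuum alone, it removes both the dispersive and the absorptive interference
of this amplitude with any ${\cal A}$, whatever its quark-mass dependence or loop
order.

\section{Higgs interference in $pp\to j\gamma\gamma$ at order
$\alpha_S^3$\label{sec:three}}

Equation (\ref{eq:zero}) also disposes of several terms of order $\alpha_S^3$. These
are the virtual corrections to the signal, the renormalization and collinear
counterterms, and the infrared poles of the one-loop continuum (with external states
kept in four dimensions). Each contains the tree continuum times a factor independent
of $\phi$. What remains is the finite one-loop continuum and real emission.

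I expand these in $\lambda$ at fixed $z_0$ and fixed $p_T^2/s$. The top mass is
treated as a hard scale, so corrections of order $M_H^2/4m_t^2$ count as
$O(\lambda^2)$. Error terms may contain powers of $\ln\lambda$.

\subsection{The one-loop continuum for a boosted photon pair\label{sec:loop}}

Let $n$ be a null vector along $-\hat e$, and let $p=p_H-hn/(2n\cdot p_H)$, which is
also null. Then $p_4=zp+k_\perp+O(\lambda^2)$ and
$p_5=\bar zp-k_\perp+O(\lambda^2)$, with $|k_\perp|^2=z\bar zh$ at leading power.
Take both photons with positive helicity and reference vector $n$:
\begin{equation}
\slashed\epsilon_i=\sqrt2\,\frac{|i]\langle n|+|n\rangle[i|}{\ab{ni}}.
\end{equation}
With a suitable choice of phases, each $\epsilon_i$ is one fixed transverse null
vector plus a multiple of $n$. The factor
$Y=2(p_4\cdot\epsilon_5)(p_5\cdot\epsilon_4)/h$ is then proportional to
$e^{\pm2i\phi}$. Also $\slashed n$, $\slashed\epsilon_4$ and $\slashed\epsilon_5$
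anticommute and span only a two-dimensional null space, so
\begin{equation}
\slashed n\,\slashed\epsilon_4\,\slashed\epsilon_5=0 .
\label{eq:null}
\end{equation}

Now expand by regions \cite{BS}. The massless one-loop five-point integrals reduce
to bubbles and one-mass boxes. In $4-2\varepsilon$ dimensions their expansions
contain integer powers of $\lambda$, with or without a factor $(-h)^{-\varepsilon}$.
The two series come from hard loop momenta and from loop momenta collinear to $p$.
The other regions are scaleless.

The hard region, which includes all top loops, is a Taylor series in $k_\perp$. Its
terms of order 0 and 1 contain only the harmonics $1$ and $e^{\pm i\phi}$, so they
drop out of $\overline{\cal M}$. The hard contribution is therefore $O(\lambda^2)$.

The collinear region has a scale only if both photons are adjacent on the quark line
inside the loop. The rest of the diagram is then a tree that creates a color-singlet
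quark pair of flavor $f$, with momenta $xp$ and $\bar xp$, where $\bar x=1-x$. Write
the sum of these trees, traced over the color of the pair, as
$\bar u\,{\cal H}_f(x)\,v$. A single gluon cannot create this pair, so ${\cal H}_f$
has no pole in $h$. The Feynman rules give
\begin{align}
i{\cal M}^{\rm coll}&=4\pi\alpha\sum_fe_f^2\int\!\frac{d^D\ell}{(2\pi)^D}\,
\frac{{\rm Tr}\,[{\cal H}_f(n\cdot\ell/n\cdot p)\,{\cal N}]}
{\ell^2(\ell-p_4)^2(\ell-p_H)^2}+(4\leftrightarrow5),
\label{eq:loop}\\
{\cal N}&=(\slashed\ell-\slashed p_H)\,\slashed\epsilon_5\,
(\slashed\ell-\slashed p_4)\,\slashed\epsilon_4\,\slashed\ell .
\end{align}
This covers closed loops and the open line alike, provided that ${\cal H}_f$
includes the exchange diagrams with their Fermi sign.

In the diphoton rest frame ${\cal N}$ is of order $h^{3/2}$. The boost enhances its
components by at most one power of $1/\lambda$, and the enhanced components are those
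that survive in $\slashed n{\cal N}\slashed n$. They contribute at order $\lambda^0$.
The corrections of order $\lambda$ are odd in $k_\perp$ and average to zero.

Introduce Feynman parameters $a_1,a_2,a_3$ for the three denominators in the order
written, and set $\ell=k+a_2p_4+a_3p_H$. The combined denominator is
$k^2+a_1a_3h$. No term containing $k$ contributes, for the following reason. A
$\slashed k$ contracted with the $n\cdot k$ in the argument of ${\cal H}_f$ becomes
$\slashed n$. It then vanishes by $\slashed n^2=0$ or by eq.~(\ref{eq:null}). Two
factors of $\slashed k$ contracted with each other leave
$\slashed n\slashed\epsilon_4\slashed\epsilon_5$ after the Dirac algebra, in any
dimension. So there is no ultraviolet divergence, and one may set $k=0$ in the
numerator.

The three momenta in ${\cal N}$, from left to right, become
\begin{equation}
q_3=-a_1p_4-(1-a_3)p_5,\qquad q_2=-a_1p_4+a_3p_5,\qquad q_1=a_2p_4+a_3p_H,
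\end{equation}
and $x=a_2z+a_3$. The two chiral components of $\slashed n{\cal N}\slashed n$ are
fixed by
\begin{align}
\langle n|{\cal N}|n]&=
\frac{2\,\langle n|q_3|5]\,\langle n|q_2|4]\,\langle n|q_1|n]}{\ab{n4}\ab{n5}}
=4a_1a_3[45]^2\,x\;n\cdot p,\\
[n|{\cal N}|n\rangle&=
\frac{2\,[n|q_3|n\rangle\,[5|q_2|n\rangle\,[4|q_1|n\rangle}{\ab{n4}\ab{n5}}
=-4a_1a_3[45]^2\,\bar x\;n\cdot p .
\end{align}
Thus ${\cal N}\to2a_1a_3[45]^2\,(x\,|p\rangle[p|-\bar x\,|p]\langle p|)$.

The integral over $k$ gives $i/(16\pi^2a_1a_3h)$, which cancels the factor $a_1a_3$.
The remaining integral over the simplex at fixed $x$ is
$\min(x/z,\bar x/\bar z)$. Define $H_+=[p|{\cal H}_f|p\rangle$ and
$H_-=\langle p|{\cal H}_f|p]$, and obtain negative-helicity photons by parity. The
result is
\begin{align}
\overline{\cal M}_{\pm\pm}&=-\frac{\alpha}{2\pi}\sum_fe_f^2\int_0^1dx\,T(x,z)\,
\big[xH_\pm(x)-\bar xH_\mp(x)\big]+O(\lambda^2),
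\label{eq:fact}\\
T(x,z)&=\min(x/z,\bar x/\bar z)+\min(x/\bar z,\bar x/z).
\end{align}
The function $T$ is symmetric under $x\leftrightarrow\bar x$ and vanishes linearly
at the endpoints. The only integrals needed below are
\begin{equation}
\int_0^1T\,dx=1,\qquad
\int_0^1\frac{T\,dx}{\bar x}=L(z)\equiv-\frac{\ln\bar z}{z}-\frac{\ln z}{\bar z}.
\label{eq:L}
\end{equation}

One simple case fixes the normalization of all channels. Let the pair be created by
the real gluon $3^+$ and a virtual gluon of squared momentum $s_{12}$, emitted from a
conserved current. Absorb its propagator into the current $J$, omit the common color
factor, and choose $\epsilon_3\cdot p=0$. With $T_F=1/2$, the Higgs vertex and the
two tree diagrams give
\begin{equation}
{\cal A}_\infty=\tfrac12C_g\,s_{12}\,J\cdot\epsilon_3,\qquad
{\cal H}_f=\frac{4\pi\alpha_ST_F}{s_{12}}\left[
\frac{\slashed J\slashed p_3\slashed\epsilon_3}{\bar x}
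-\frac{\slashed\epsilon_3\slashed p_3\slashed J}{x}\right].
\end{equation}
Because $\slashed p_3\slashed\epsilon_3\propto|3][3|$, the first term contributes
only to $H_-$ and the second only to $H_+$. Using
${\rm Tr}[\slashed p\slashed J\slashed p_3\slashed\epsilon_3]=-2s_{12}\,J\cdot\epsilon_3$,
one finds
\begin{equation}
xH_+=-\bar xH_-=\frac{8\pi\alpha_S}{C_g}\,K\,{\cal A}_\infty,\qquad
K=\frac1{s_{12}} .
\label{eq:K}
\end{equation}
Inserting this in eq.~(\ref{eq:fact}) yields
\begin{equation}
\overline{\cal M}_{++}=-\frac{8\alpha\alpha_S}{C_g}\,W{\cal A}_\infty,\qquad
\overline{\cal M}_{--}=\frac{8\alpha\alpha_S}{C_g}\,[L(z)-1]\,W{\cal A}_\infty,
\label{eq:Mbar}
\end{equation}
with $W=K\sum_fe_f^2=\frac{11}{9}K$. For the parity-conjugate parton helicities the
two expressions are interchanged. I show next that eq.~(\ref{eq:Mbar}) holds in
every channel, with a different $W$.

Label the collinear quark 6 and the antiquark 7. Their tree amplitude is
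$\sqrt{x\bar x}\,H_\pm$, up to a convention-dependent phase. At $h=0$, momentum
conservation gives
\begin{equation}
\frac{\ab{1p}}{\ab{2p}}=-\frac{[23]}{[13]},\qquad
\frac{\ab{1p}}{\ab{3p}}=\frac{[23]}{[12]},\qquad
\frac{\ab{12}\ab{3p}}{s_{12}}=\frac{\ab{23}\ab{1p}}{s_{23}}
=\frac{\ab{31}\ab{2p}}{s_{13}} .
\label{eq:mom}
\end{equation}

\subsection{$gg\to g\gamma\gamma$}

For three gluons of equal helicity, ${\cal A}_\infty$ and the tree amplitudes
vanish. For $(1^-,2^+,3^+)$ one has ${\cal A}_\infty\propto[23]^3/([31][12])$. With
the quark helicities $(6^-,7^+)$, the color-ordered tree amplitude for gluon order
$(i,j,k)$ is proportional to \cite{MP}
\begin{equation}
\frac{\ab{16}^3\ab{17}}{\ab{67}\ab{7i}\ab{ij}\ab{jk}\ab{k6}} .
\end{equation}
Only the $f^{abc}$ part of the color trace interferes with the signal. It is the sum
over cyclic orders minus the sum over anticyclic orders. The Schouten identity
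cancels the pole in $\ab{67}$ and leaves, up to a sign,
\begin{equation}
\frac{\ab{16}^3\ab{17}}{\ab{12}\ab{23}\ab{31}}
\sum_{i<k}\frac{\ab{ik}^2}{\ab{i6}\ab{i7}\ab{k6}\ab{k7}}
\;\longrightarrow\;
2\sqrt{\frac{x}{\bar x}}\;\frac{[23]^3}{[31][12]}
\left(\frac1{s_{12}}+\frac1{s_{13}}+\frac1{s_{23}}\right).
\end{equation}
The limit uses eq.~(\ref{eq:mom}) and $s_{12}+s_{13}+s_{23}=0$. For the opposite
quark helicities, $x$ and $\bar x$ are exchanged.

It follows that $xH_+$ and $\bar xH_-$ are constant multiples of
${\cal A}_\infty\sum1/s_{ij}$. The constants are fixed by the forward limit
$s_{12}\to0$, where one-gluon exchange dominates both amplitudes and
eq.~(\ref{eq:K}) applies. Bose symmetry and parity cover the other helicities.
Therefore
\begin{equation}
W_{gg}=\frac{11}{9}\left(\frac1{\hat s}+\frac1{\hat t}+\frac1{\hat u}\right).
\label{eq:Wgg}
\end{equation}

This can be checked against an exact one-loop amplitude. For a quark loop, with
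$1/16\pi^2$ removed, the ordered five-gluon amplitude is \cite{BDK93,BDK05}
\begin{equation}
A(1^-,a^+,b^+,c^+,d^+)=\frac{-i}{3\ab{bc}^2}\left[
-\frac{[ad]^3}{[1a][d1]}
+\frac{\ab{1c}^3[cd]\ab{bd}}{\ab{1a}\ab{ab}\ab{cd}^2}
-\frac{\ab{1b}^3[ba]\ab{ca}}{\ab{1d}\ab{dc}\ab{ba}^2}\right].
\end{equation}
Let $A_\Sigma$ be its sum over the twelve placements of 4 and 5 in the order
$(1,2,3)$. In the conventions of ref.~\cite{Martin2},
\begin{equation}
\frac{{\cal M}^{\rm cont}}{{\cal M}^H}
=(h-M_H^2+iM_H\Gamma_H)\,\frac{44\,\alpha\alpha_S\,A_\Sigma}{9\,C_gC_\gamma XY},
\qquad X=\frac{i[23]^3}{[31][12]} .
\label{eq:ratio}
\end{equation}

Choose $\ab{1i}=1$, $\ab{ij}=w_i-w_j\equiv w_{ij}$ for $i,j\neq1$, and $[23]=1$. For
$z=1/2$, take $w_{4,5}=\pm\delta$ and $|4],|5]=\frac12|p]\pm|\kappa]$, with $\delta$
and $|\kappa]$ small. Momentum conservation gives $|p]=-|2]-|3]$ and
$|1]=-w_2|2]-w_3|3]-2\delta|\kappa]$. Only the orderings $(1,4,5,2,3)$,
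$(1,2,3,4,5)$ and $(1,2,4,5,3)$, each with $4\leftrightarrow5$ added, contain terms
proportional to $Y=[45]/\ab{45}$. In that order they give
\begin{equation}
A_\Sigma\to-iY\left[\frac1{w_2^2w_{23}}+\frac1{w_3^2w_{23}}
+\frac{w_{23}}{w_2^2w_3^2}\right]
=2XY\left(\frac1{s_{12}}+\frac1{s_{13}}+\frac1{s_{23}}\right),
\end{equation}
since $X=i/(w_2w_3)$ and $(s_{12},s_{13},s_{23})=(-w_3,w_2,-w_{23})$. With
eq.~(\ref{eq:ratio}), this reproduces $\overline{\cal M}_{++}$ in
eq.~(\ref{eq:Mbar}), including its sign and normalization.

\subsection{$Q\overline Q\to g\gamma\gamma$}

Take the helicities $(1^-,2^+,3^+,6^-,7^+)$, with 1 the outgoing quark. Without the
gluon, the tree amplitude is proportional to
\begin{equation}
\ab{16}^2\left[\frac{t^c_{12}\,t^c_{67}}{\ab{12}\ab{67}}
-\delta_{fQ}\,\frac{t^c_{17}\,t^c_{62}}{\ab{17}\ab{62}}\right].
\end{equation}
In a maximally helicity-violating amplitude, a positive-helicity gluon is added
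exactly by its eikonal factor \cite{MP}. Doing this and tracing over the color of 6
and 7 gives the generator $t^a_{12}$ times
\begin{equation}
\ab{16}^2\left\{\frac{T_F}{\ab{12}\ab{63}\ab{37}}
-\frac{\delta_{fQ}}{\ab{17}\ab{62}}
\left[C_F\frac{\ab{12}}{\ab{13}\ab{32}}
-\frac1{2N}\frac{\ab{67}}{\ab{63}\ab{37}}\right]\right\},
\label{eq:fourq}
\end{equation}
with $N=3$ and $C_F=4/3$.

The first term closes into a quark loop, and is the case already computed in
eq.~(\ref{eq:K}). The second term is the open line. In the collinear limit its
$1/2N$ part vanishes, and the ratio of the second term to the first becomes
\begin{equation}
\frac{C_F}{T_F}\,\frac{\ab{12}^2\ab{3p}^2}{\ab{13}\ab{2p}\ab{23}\ab{1p}}
=-\frac{C_F}{T_F}\,\frac{s_{12}^2}{s_{13}s_{23}},
\end{equation}
independent of $x$.

Helicity conservation allows the open line to contribute to $H_-$ but not to $H_+$.
For the closed loop, $H_+$ and $H_-$ each supply half of eq.~(\ref{eq:Mbar}), so the
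open line receives a relative factor $1/2$. Using $s_{12}=-s_{13}-s_{23}$,
\begin{equation}
W_Q=\frac{11}{9}\,\frac1{s_{12}}
+\frac43\,e_Q^2\left(\frac1{s_{13}}+\frac1{s_{23}}\right).
\label{eq:WQ}
\end{equation}
The other helicities follow from charge conjugation and parity. For
$Q\overline Q\to g\gamma\gamma$, set $s_{12}=\hat s$ and
$\{s_{13},s_{23}\}=\{\hat t,\hat u\}$.

The open line can also be checked. Replace the gluon by a photon, and sum the
one-loop amplitude $A^{L-s}$ of ref.~\cite{BDK05} over the orderings of the three
positive-helicity photons. Up to an overall phase, and for unit charge, this gives
\begin{equation}
\frac{(\sqrt2e)^5}{32\pi^2}\sum_{(k,l,m)}
\frac{[kl]}{\ab{kl}}\,\frac{\ab{1l}}{\ab{l2}}\,\frac{\ab{12}}{\ab{1m}\ab{m2}},
\end{equation}
summed over permutations of $(3,4,5)$. In the collinear limit the coefficient of $Y$
is $(\sqrt2e^5/4\pi^2)\ab{1p}\ab{12}/(\ab{p2}\ab{13}\ab{32})$. The same coefficient
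follows from eq.~(\ref{eq:fact}) and the $C_F$ term of eq.~(\ref{eq:fourq}), on
replacing $C_F$ by the abelian coupling factor $2\sqrt2e^3$.

\subsection{$Qg\to Q\gamma\gamma$ and
$g\overline Q\to\overline Q\gamma\gamma$}

The function $W$ is a ratio of amplitudes with the same external partons, so it
crosses without extra factors. With $\hat t$ the squared momentum transfer along the
quark line,
\begin{equation}
W_{Qg}=W_{\overline Qg}=\frac{11}{9}\,\frac1{\hat t}
+\frac43\,e_Q^2\left(\frac1{\hat s}+\frac1{\hat u}\right).
\label{eq:WQg}
\end{equation}
The first term is the boosted limit of the closed loop included in
ref.~\cite{DixonLi}. The second is the previously omitted open line.

\subsection{Real emission}

The last contribution is the interference of tree continuum amplitudes with four
partons and the corresponding signal. It requires an isolation criterion that does
not depend on $\phi$. I use a smooth cone \cite{Frixione} centered on the
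\emph{pair}: the partons within any distance $r<R_0$ of the diphoton direction may
carry transverse momentum at most $\epsilon_0\,p_T(r/R_0)^2$. The constants $R_0$
and $\epsilon_0$ are held fixed as $\lambda\to0$.

Suppose first that no final-state quark or antiquark is soft or close to the pair.
Every propagator that carries a photon momentum is then off shell by an amount of
order $p_T^2$. The amplitude is a Taylor series in $k_\perp$, and
$\overline{\cal M}=O(\lambda^2)$ as in the hard region above. The soft and collinear
singularities of the partons have the three-parton tree amplitude as their
coefficient. By eq.~(\ref{eq:zero}) they are absent from $\overline{\cal M}$, so the
phase-space integral converges and is $O(\lambda^2)$.

Now let a quark of momentum $q$ have energy $\xi p_T$ and lie at angle $\vartheta$
from the pair, with $\xi$ or $\vartheta$ small. Emission of one or two
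positive-helicity photons, of total momentum $q'$, from this leg sums to the closed
form \cite{BG}
\begin{equation}
\langle q|\prod_iE_i\qquad\mbox{or}\qquad
\frac{\langle n|(\slashed q+\slashed q')}{\ab{nq}}\prod_iE_i,\qquad\quad
E_i\propto\frac{\ab{nq}}{\ab{ni}\ab{iq}},
\end{equation}
according to the quark helicity. There is no pole in $(q+p_H)^2$. The only singular
dependence on the photon momenta is in the $E_i$, which are independent of $\xi$ and
grow as the inverse of the quark-photon angle.

The signal and continuum amplitudes each grow at most as $\xi^{-1/2}$, and the phase
space is $\xi\,d\xi\,d\vartheta^2$. For $\vartheta\gg\lambda$, the azimuthal average
selects the second-order term in $k_\perp$, so $E_4E_5$ contributes at most
$\lambda^2/\vartheta^4$. Outside the cone this gives $O(\lambda^2)$. Inside,
isolation requires $\xi\lesssim\vartheta^2$, and the contribution is bounded by a
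constant times
\begin{equation}
\int_{\lambda^2}^{R_0^2}d\vartheta^2\,\vartheta^2\,\frac{\lambda^2}{\vartheta^4}
=O(\lambda^2\ln\lambda).
\end{equation}
For $\vartheta\lesssim\lambda$, the angular integral of $|E_4E_5|$ is of order one
and $\xi\lesssim\lambda^2$, which again gives $O(\lambda^2)$.

Real emission is therefore power suppressed. Equation (\ref{eq:Mbar}) contains the
complete interference of order $\alpha_S^3$ at leading power.

\section{Numerical results\label{sec:num}}

Multiply eq.~(\ref{eq:MH}) by the conjugate of the continuum amplitude, use
eq.~(\ref{eq:Mbar}), and sum over the photon helicities. The two cases combine into
$L(z)-2$. For each channel and phase-space point,
\begin{equation}
\frac IP=-\frac{8\alpha\alpha_S}{C_gC_\gamma}\,[L(z)-2]\;W\;{\rm Re}\,\rho,
\qquad
\rho=\frac{\sum{\cal A}\,{\cal A}_\infty^*}{\sum|{\cal A}|^2},
\label{eq:main}
\end{equation}
up to corrections of relative order $\lambda^2$ and $\alpha_S$. The sums run over
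parton helicities and colors. The factor $\rho$ contains the top-mass dependence of
the known one-loop production amplitudes \cite{EHSB}, and equals 1 in the heavy-top
limit. Replacing ${\rm Re}\,\rho$ by ${\rm Im}\,\rho$ in $M_H\Gamma_HI/P$ gives the
fractional change of the signal yield.

As in ref.~\cite{Martin2}, I define the shift by a least-squares fit to a Gaussian
$G$ whose width is the mass resolution $\sigma_{\rm MR}\gg\Gamma_H$. With
$m=\sqrt h-M_H$, the resonant part of eq.~(\ref{eq:line}) is proportional to
$\delta(m)+(M_H\Gamma_HI/\pi P)\,{\rm PV}(1/m)$. A Fourier transform gives
$\int G'\,[G*{\rm PV}(1/m)]\,dm=-1/(2\sigma_{\rm MR}^2)$, while
$\int G'^2\,dm=1/(4\sqrt\pi\,\sigma_{\rm MR}^3)$. To first order, and for a wide fit
window, the shift is then $(2/\sqrt\pi)\,\sigma_{\rm MR}M_H\Gamma_HI/P$. Hence
\begin{equation}
\Delta M_{\gamma\gamma}=\Delta_0\,\ab{L-2}\,M_H^2\,\ab{W\,{\rm Re}\,\rho},\qquad
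\Delta_0=\frac{192\,\pi^{3/2}v^2\,\Gamma_H\,\sigma_{\rm MR}}{F_\gamma M_H^3},
\label{eq:shift}
\end{equation}
where the brackets denote averages over signal events. The first one is
\begin{equation}
\ab{L-2}=\frac{2\,[{\rm Li}_2(1-z_0)-{\rm Li}_2(z_0)]}{1-2z_0}-2 .
\end{equation}
It is positive, because $L$ is convex and symmetric with minimum $4\ln2$.

The numbers below are direct evaluations of these formulas at parton level. I take
$M_H=125$ GeV, $\Gamma_H=4.2$ MeV, $v=246$ GeV, $\sigma_{\rm MR}=1.7$ GeV and
$z_0=1/4$. Then $\Delta_0=36.4$ MeV and $\ab{L-2}=0.843$. The normalization can be
tested on $gg\to\gamma\gamma$ without cuts. Averaging the amplitude given in
ref.~\cite{Martin2} replaces the factors after $\Delta_0$ by
$\frac{11}{9}(\frac23-\frac{4\pi^2}{9})$. This gives $-165$ MeV, the value found
numerically there.

In terms of $\chi=-\hat t/\hat s$ and $p_T^2=\hat t\hat u/\hat s$,
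\begin{align}
-p_T^2W_{gg}&=\tfrac{11}{9}\,[1-\chi(1-\chi)],\\
-p_T^2W_{Qg}&=\tfrac{11}{9}\,(1-\chi)+\tfrac43e_Q^2\chi^2,\\
-p_T^2W_{Q\overline Q}&=\tfrac43e_Q^2-\tfrac{11}{9}\,\chi(1-\chi).
\end{align}
The two important channels, $gg$ and $Qg$, now have the \emph{same} sign. For up
quarks, the open line adds 24\% to the closed loop at $\chi=1/2$ and exceeds it for
$\chi>0.74$.

In all channels $|W|\le11/(9p_T^2)$. Apply the Cauchy--Schwarz inequality to the sum
over helicities, channels and phase space at fixed $p_T$. For any non-negative parton
distributions, the leading-power shift then obeys
\begin{equation}
|\Delta M_{\gamma\gamma}|\le\frac{11}{9}\,\Delta_0\ab{L-2}\,\frac{M_H^2}{p_T^2}
\sqrt{\frac{\sigma_\infty}{\sigma}}
\approx38\ {\rm MeV}\times\frac{M_H^2}{p_T^2}\sqrt{\frac{\sigma_\infty}{\sigma}},
\label{eq:bound}
\end{equation}
where $\sigma$ and $\sigma_\infty$ are the signal cross sections computed from
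${\cal A}$ and ${\cal A}_\infty$.

For $Qg$ scattering $\rho=1/F$, where $F$ is the top-loop form factor \cite{EHSB}. At
$h=0$, with $\tau=4m_t^2/|\hat t|$ and $b={\rm arcsinh}\,\tau^{-1/2}$,
\begin{equation}
F=3\tau\left[\tfrac12(1-\tau)\,b^2-\sqrt{1+\tau}\;b+\tfrac32\right].
\end{equation}
As an example, take $p_T=400$ GeV and $\chi=1/2$. In the heavy-top limit the shifts
for $(gg,ug,dg)$ are $(-2.7,-2.3,-1.9)$ MeV. For $m_t=173$ GeV one has $F=0.58$, and
the $ug$ and $dg$ shifts become $-3.9$ and $-3.3$ MeV.

The top mass also changes the asymptotic behavior. For $|\hat t|\gg m_t^2$,
$F\to(3m_t^2/2|\hat t|)\ln^2(|\hat t|/m_t^2)$. The $Qg$ shift therefore falls only as
$1/\ln^2p_T$, although the heavy-top limit would predict $1/p_T^2$.

These small values depend on uniform weighting in $\phi$. Before averaging, the
tree-level $Qg$ interference of ref.~\cite{Martin2} gives a shift of magnitude
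$\Delta_0(2\pi e_Q^2/\alpha_S)|{\rm Re}\,R|/F$. At large $p_T$ this is a
$\cos2\phi$ modulation, with $|R|=\chi^2M_H^2/(z\bar zp_T^2)$. For $ug$ in the example
above, with $z=1/2$ and $\alpha_S=0.115$, its amplitude is about 150 MeV. An analysis
would have to correct for the $\phi$ dependence of its efficiency and resolution at
the level of a few percent to reach the residual shift of eq.~(\ref{eq:shift}).

\section{Conclusions\label{sec:end}}

I have shown that the diphoton mass shift in $pp\to j\gamma\gamma$ can be made small
by construction. With the selection of eq.~(\ref{eq:cut}), the order $\alpha_S^2$
interference vanishes exactly. The first nonzero term is of order $\alpha_S^3$, and
at large $p_T$ it is given in full by eq.~(\ref{eq:main}). This includes the open
quark line and the top mass in production, and it implies the bound of
eq.~(\ref{eq:bound}). The same formulas apply to a nonstandard width: if the
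couplings are rescaled to keep the signal yield fixed, the shift grows as
$\sqrt{\Gamma_H}$, as in ref.~\cite{DixonLi}.

The two results have different ranges of validity. The exact zero holds at any
$p_T$, and is compatible with standard photon thresholds for $p_T$ above 80 GeV. The
closed form requires $p_T\gg M_H$ and isolation centered on the pair. I have
established the order of its power corrections but not their coefficients, so the
numbers above are leading-power values without a numerical error estimate. I have
not convolved the result with parton distributions or included electroweak Higgs
production. For $p_T$ comparable to $M_H$, a complete order $\alpha_S^3$ prediction
still needs a numerical integration. With this selection, its virtual and real parts
are separately finite after the azimuthal average.

\end{document}
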